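\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Knu}{\mathbf{K}_\nu}
\newcommand{\Onu}{\mathcal{O}_\nu}
\newcommand{\qnu}{q_\nu}
\newcommand{\pinu}{\pi_\nu}
\newcommand{\MO}{M_{m,n}(\mathcal{O}_\nu)}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Singular systems of linear forms and lattice point counting]{Singular systems of linear forms over global function fields via lattice point counting}
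\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the upper bound of Bang, Kim and Lim for the Hausdorff dimension of the set of singular systems of linear forms over a global function field. Our Margulis function is a weighted count of lattice points in balls, and its contraction follows from an exact identity and the pigeonhole principle. The proof needs no assumption on the class number, and it also bounds the packing dimension.
\end{abstract}

\maketitle

\section{Introduction}

A real $m\times n$ matrix $\mathbf A$ is \textit{singular} when, for each $\eps>0$, the system
\begin{equation}\label{Eq_sing}
\|\mathbf A\bq+\bp\|\le \eps T^{-n/m},\qquad 0<\|\bq\|\le T
\end{equation}
has a solution $(\bp,\bq)\in\bZ^m\times\bZ^n$ for every large $T$. These matrices go back to Khintchine \cite{Khi} and form a null set. For $n=1$, the Hausdorff dimension of this set was found by Cheung \cite{C} when $m=2$, and by Cheung and Chevallier \cite{CC} for all $m\ge2$. Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM} obtained the upper bound $mn-\frac{mn}{m+n}$ for all $m$ and $n$. Das, Fishman, Simmons and Urba\'nski \cite{DFSU} showed by a variational principle that it is attained unless $m=n=1$. Recent extensions rest either on height functions built from exterior powers, as in \cite{AG}, or on the variational principle, as in \cite{Mir}.

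Over function fields, the same upper bound is a theorem of Bang, Kim and Lim \cite{BKL}, under a class number one hypothesis. Soffer Aranov and Kim \cite{SK} proved that it is sharp for vectors of dimension at least two over the ring $\bF_q[x]$. The purpose of this article is to prove the upper bound by an elementary counting argument.

The setting is as follows. Let $\mathbf K$ be the function field of a geometrically connected smooth projective curve $\mathbf C$ over a finite field, and let $\nu$ be a normalized discrete valuation of $\mathbf K$. We write $\Knu$ for the completion, $\Onu$ for its valuation ring, $\pinu$ for a uniformizer and $\qnu$ for the order of the residue field, and we put $|y|=\qnu^{-\nu(y)}$. Vectors and matrices carry the sup norm $\|\cdot\|$. Hausdorff dimension $\dim_H$ and packing dimension $\dim_P$ refer to this norm.

The integers are replaced by the ring $R_\nu$ of functions regular on $\mathbf C\smallsetminus\{\nu\}$. Thus $\Sing(m,n)$ consists of those $\mathbf A\in M_{m,n}(\Knu)$ such that, for each $\eps>0$, the system \eqref{Eq_sing} has a solution in $R_\nu^m\times R_\nu^n$ for every large $T$.

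\begin{thm}\label{Thm_sing}
For every $\mathbf K$ and $\nu$ as above and all $m,n\ge1$,
\[
\dim_H\Sing(m,n)\le\dim_P\Sing(m,n)\le mn-\frac{mn}{m+n}.
\]
\end{thm}

The bound on $\dim_H$ is \cite[Theorem 1.1]{BKL} when $R_\nu$ is a principal ideal domain. The stronger result of that paper on trajectories that escape on average is also recovered for every $R_\nu$; see Proposition \ref{Prop_dim} and Remark \ref{Rem_X}.

As in \cite{KKLM,BKL}, we combine Dani's correspondence \cite{D} with a \textit{Margulis function}, a tool introduced in \cite{EMM}. In those two papers the function is assembled from the covolumes of sublattices of every rank. In \cite{BKL} this takes measure estimates for wedge products, Hodge duality, the submodularity theorem of \cite{Bang}, and a choice of weights depending on the time step.

We use none of these. For a lattice $x$ of covolume one in $\Knu^{m+n}$, consider
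\[
E(x)=\sum_{r\in\qnu^{\bZ}} r^{-m}\Big(\#\{\bz\in x:0<\|\bz\|\le r\}-\vol\{\bz:\|\bz\|\le r\}\Big).
\]
Each term is linear in the indicator function of a ball. Hence the average of $E$ over an expanding horosphere can be computed exactly, one vector at a time (Proposition \ref{Prop_identity}). The outcome is a small multiple of $E$ minus a second series of the same kind, and the pigeonhole principle bounds both series from below. This gives the contraction property.

Up to a constant factor, $E(x)$ is a value of the Epstein zeta function of $x$ inside the critical strip (Remark \ref{Rem_Epstein}). For real lattices, such values are known to be bounded below and to grow in the cusp; see \cite{SS} and \cite[Section 2]{Kha}. Eisenstein series have also been used to control mass in the cusp, for instance in \cite{ELMV}. We have not found them used to bound the dimension of singular matrices.

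Section \ref{sec2} fixes notation and proves two classical lemmas. Section \ref{sec3} computes the average of the indicator function of a ball, and Section \ref{sec4} turns this computation into a Margulis function. The covering argument and the proof of Theorem \ref{Thm_sing} are in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Lattices over global function fields}
Fix $m,n\ge1$ and put $d=m+n$. The only arithmetic fact we need is that $R_\nu$ is a discrete cocompact subgroup of $\Knu$; see for instance \cite[Chapter 14]{BPP}. Let $\vol$ be the Haar measure on $\Knu^d$ for which $R_\nu^d$ has covolume $1$, and let
\[
X=\{gR_\nu^d: g\in\SL_d(\Knu)\}\cong\SL_d(\Knu)/\SL_d(R_\nu).
\]
Every $x\in X$ is a discrete cocompact subgroup of $\Knu^d$ of covolume $1$. We denote by $\lambda(x)$ the least norm of a nonzero vector of $x$. The following form of the pigeonhole principle is the ultrametric version of Minkowski's convex body theorem.

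\begin{lem}\label{Lem_pigeon}
Let $x\in X$ and let $B$ be a compact open subgroup of $\Knu^d$. Then $\#(x\cap B)\ge\max\{1,\vol B\}$. Equality holds if $x\cap B=\{0\}$ or $x+B=\Knu^d$.
\end{lem}

\begin{proof}
The projection $B\to\Knu^d/x$ is locally measure preserving and has kernel $x\cap B$. Its image therefore has measure $\vol B/\#(x\cap B)$. This number is at most $1$, and it equals $1$ when $x+B=\Knu^d$. Together with $0\in x\cap B$, this gives all the assertions.
\end{proof}

\subsection{Homogeneous dynamics}
For $t\in\bZ$ and $\bs\in M_{m,n}(\Knu)$, let
\[
g_t=\begin{pmatrix}\pinu^{-nt}\mathbf I_m&0\\0&\pinu^{mt}\mathbf I_n\end{pmatrix},
\qquad
u_\bs=\begin{pmatrix}\mathbf I_m&\bs\\0&\mathbf I_n\end{pmatrix}.
\]
These matrices have determinant $1$ and satisfy
\begin{equation}\label{Eq_comm}
g_tu_{\bs+\pinu^{dt}\bs'}=u_{\bs'}g_tu_\bs .
\end{equation}
If $\bs\in\MO$, then $u_\bs$ and its inverse have entries in $\Onu$, so $u_\bs$ is an isometry of $\Knu^d$. All integrals $\int\cdots d\bs$ below are taken over the compact group $\MO$, with respect to its Haar probability measure.

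\begin{lem}[Dani's correspondence]\label{Lem_Dani}
If $\bs\in\Sing(m,n)$, then $\lambda(g_tu_\bs R_\nu^d)\to0$ as $t\to+\infty$.
\end{lem}

\begin{proof}
Given $\eta>0$, take $\eps=\eta^{1+n/m}$ and $T=\eta\qnu^{mt}$ in \eqref{Eq_sing}. For all large $t$ we get $(\bp,\bq)\in R_\nu^d\smallsetminus\{0\}$ with $\|\bs\bq+\bp\|\le\eta\qnu^{-nt}$ and $\|\bq\|\le\eta\qnu^{mt}$. This says that $\|g_tu_\bs(\bp,\bq)\|\le\eta$.
\end{proof}

\section{Key linear algebra identity}\label{sec3}

For $a,b\in\bZ$, let $\chi_{a,b}$ be the indicator function of the compact open subgroup
\[
B_{a,b}=\{(\bv,\bw)\in\Knu^m\times\Knu^n:\ \|\bv\|\le\qnu^a,\ \|\bw\|\le\qnu^b\}.
\]
Note that $B_{k,k}$ is the ball of radius $\qnu^k$, and that $\chi_{k,k}-\chi_{k,k-1}$ is the indicator function of the set where $\|\bv\|\le\|\bw\|=\qnu^k$.

\begin{lem}\label{Lem_box}
Let $k\in\bZ$ and $t\ge1$, and put $a=k-nt$. As functions on $\Knu^d$,
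\[
\int\chi_{k,k}\circ(g_tu_\bs)\,d\bs
=\chi_{a,a}+\sum_{i=1}^{dt}\qnu^{-mi}\big(\chi_{a+i,a+i}-\chi_{a+i,a+i-1}\big).
\]
\end{lem}

\begin{proof}
We evaluate both sides at $(\bv,\bw)$. The vector $g_tu_\bs(\bv,\bw)$ lies in $B_{k,k}$ exactly when
\[
\|\bv+\bs\bw\|\le\qnu^a\quad\text{and}\quad\|\bw\|\le\qnu^{a+dt}.
\]
If $\|\bw\|>\qnu^{a+dt}$, both sides vanish. If $\|\bw\|\le\qnu^a$, then $\|\bs\bw\|\le\qnu^a$, and both sides equal $\chi_{a,a}(\bv,\bw)$.

In the remaining case, $\|\bw\|=\qnu^{a+i}$ with $1\le i\le dt$. The map $\bs\mapsto\bs\bw$ is a continuous homomorphism from $\MO$ onto the ball of radius $\qnu^{a+i}$ in $\Knu^m$, so $\bs\bw$ is uniformly distributed in that ball. Hence the left side is $\qnu^{-mi}$ if $\|\bv\|\le\qnu^{a+i}$, and $0$ otherwise. The same is true of the right side.
\end{proof}

\section{Construction of the Margulis function}\label{sec4}

For $x\in X$ and a locally constant, compactly supported function $f:\Knu^d\to\bR$, put
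\[
D(x,f)=\sum_{\bz\in x\smallsetminus\{0\}}f(\bz)-\int_{\Knu^d}f\,d{\vol}.
\]
This is linear in $f$, and $D(gx,f)=D(x,f\circ g)$ for $g\in\SL_d(\Knu)$. By Lemma \ref{Lem_pigeon},
\begin{equation}\label{Eq_lower}
D(x,\chi_{a,b})=\#(x\cap B_{a,b})-1-\vol B_{a,b}\ge-\min\{1,\vol B_{a,b}\}.
\end{equation}
Define
\[
E(x)=\sum_{k\in\bZ}\qnu^{-mk}D(x,\chi_{k,k}),
\qquad
E'(x)=\sum_{k\in\bZ}\qnu^{-mk}D(x,\chi_{k,k-1}),
\]
and let
\[
c=\sum_{k\in\bZ}\qnu^{-mk}\min\{1,\vol B_{k,k}\}.
\]
The positive constant $c$ is finite, because $\vol B_{k,k}=\qnu^{dk}\vol B_{0,0}$ and $0<m<d$.

\begin{lem}\label{Lem_E}
For every $x\in X$, the series $E(x)$ and $E'(x)$ converge absolutely, and both are at least $-c$. If the ball of radius $\lambda(x)$ has volume at most $1$, then $E(x)\ge\lambda(x)^{-m}-c$.
\end{lem}

\begin{proof}
Let $B$ be $B_{k,k}$ or $B_{k,k-1}$, so that $\vol B\le\vol B_{k,k}$. Since $x$ is discrete, $x\cap B=\{0\}$ when $-k$ is large. Since $x$ is cocompact, $x+B=\Knu^d$ when $k$ is large. By Lemma \ref{Lem_pigeon}, the inequality \eqref{Eq_lower} for $B$ is thus an equality for all but finitely many $k$. Comparison with the series for $c$ gives absolute convergence, and summing \eqref{Eq_lower} gives the lower bound $-c$.

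If $\lambda(x)=\qnu^k$ and $\vol B_{k,k}\le1$, then $\#(x\cap B_{k,k})\ge2$. So $D(x,\chi_{k,k})$ exceeds the bound in \eqref{Eq_lower} by at least $1$, which adds $\qnu^{-mk}=\lambda(x)^{-m}$ to the lower bound for $E(x)$.
\end{proof}

\begin{prop}\label{Prop_identity}
For all $x\in X$ and $t\ge1$,
\[
\int E(g_tu_\bs x)\,d\bs=\qnu^{-mnt}\big((1+dt)E(x)-dt\,E'(x)\big).
\]
\end{prop}

\begin{proof}
By \eqref{Eq_comm}, the function $\chi_{k,k}\circ(g_tu_\bs)$ depends only on $\bs$ modulo $\pinu^{dt}\MO$, for every $k$. The integral is therefore a finite average, and it commutes with $D(x,\cdot)$ and with the sum over $k$. Apply $D(x,\cdot)$ to the identity of Lemma \ref{Lem_box}, multiply by $\qnu^{-mk}=\qnu^{-mnt}\qnu^{-ma}$, and sum over $a\in\bZ$. The first term contributes $\qnu^{-mnt}E(x)$. Each of the other $dt$ terms contributes
\[
\qnu^{-mnt}\sum_{a\in\bZ}\qnu^{-m(a+i)}D(x,\chi_{a+i,a+i}-\chi_{a+i,a+i-1})
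=\qnu^{-mnt}\big(E(x)-E'(x)\big).\qedhere
\]
\end{proof}

\begin{cor}\label{Cor_Margulis}
The function $\alpha=2+E/c$ on $X$ has the following properties.
\begin{enumerate}
\item\label{it1} $\alpha\ge1$, and $\alpha(x)\to\infty$ as $\lambda(x)\to0$.
\item\label{it2} $\alpha(u_\bs x)=\alpha(x)$ for all $\bs\in\MO$ and $x\in X$.
\item\label{it3} Let $t\ge1$ and $\theta=(1+dt)\qnu^{-mnt}$. Then, for all $x\in X$,
\[
\int\alpha(g_tu_\bs x)\,d\bs\le\theta\alpha(x)+2.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{Lem_E} gives \eqref{it1}, and \eqref{it2} holds because $u_\bs$ preserves each ball $B_{k,k}$. Since $E'\ge-c$, Proposition \ref{Prop_identity} gives $\int E(g_tu_\bs x)\,d\bs\le\theta(E(x)+c)$. Dividing by $c$ and adding $2$ yields \eqref{it3}.
\end{proof}

\begin{rem}\label{Rem_Epstein}
The following interpretation of $E$ is not used in the proof. For $\operatorname{Re}\sigma>d$, the Epstein zeta function of $x$ is
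\[
\sum_{\bz\in x\smallsetminus\{0\}}\|\bz\|^{-\sigma}
=(1-\qnu^{-\sigma})\sum_{k\in\bZ}\qnu^{-\sigma k}\big(\#(x\cap B_{k,k})-1\big).
\]
Subtract $\vol B_{k,k}$ inside the bracket for $k\ge0$, and add back $\sum_{k\ge0}\qnu^{-\sigma k}\vol B_{k,k}$. This geometric series continues to $-\sum_{k<0}\qnu^{-\sigma k}\vol B_{k,k}$ for $\operatorname{Re}\sigma<d$. So the continued zeta function takes the value $(1-\qnu^{-m})E(x)$ at $\sigma=m$.
\end{rem}

\section{Covering estimates}\label{sec5}

The passage from a Margulis function to a covering follows the plan of \cite{KKLM}. As in \cite[Section 6]{BKL}, which adapts \cite{GS}, we use that a small random translate of a uniformly distributed element of $\MO$ is again uniformly distributed. The case analysis of excursions in \cite{BKL} is replaced by one exponential moment, a standard device in large deviation estimates (compare \cite{Ath}).

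Fix $x\in X$, and take $t\ge1$ so large that $\theta=(1+dt)\qnu^{-mnt}<1$. For $\bs\in\MO$ and $j,N\ge0$, write
\[
x_j(\bs)=g_{jt}u_\bs x,\qquad
S_N(\bs)=\#\{0\le j<N:\ \alpha(x_j(\bs))\ge\theta^{-1}\}.
\]

\begin{prop}\label{Prop_cover}
For $\delta\in[0,1]$ and $N\ge0$, the set
\[
Z_N(\delta)=\{\bs\in\MO:\ S_N(\bs)\ge\delta N\}
\]
is a union of at most $\alpha(x)\big(3\theta^{\delta}\qnu^{mndt}\big)^N$ closed balls of radius $\qnu^{-dtN}$.
\end{prop}

\begin{proof}
Let $\bs,\bs'\in\MO$ and $\tilde\bs=\bs+\pinu^{dtN}\bs'$. By \eqref{Eq_comm} and Corollary \ref{Cor_Margulis}\eqref{it2},
\[
\alpha(x_j(\tilde\bs))=\alpha(x_j(\bs))\quad(0\le j\le N),
\qquad
x_{N+1}(\tilde\bs)=g_tu_{\bs'}x_N(\bs).
\]
In particular, $S_N$ and $S_{N+1}$ are constant on balls of radius $\qnu^{-dtN}$. Put
\[
I_N=\int\theta^{-S_N(\bs)}\alpha(x_N(\bs))\,d\bs .
\]
In $I_{N+1}$ we may replace $\bs$ by $\tilde\bs$, by translation invariance, and then average over $\bs'$. Corollary \ref{Cor_Margulis}\eqref{it3} gives
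\[
I_{N+1}\le\int\theta^{-S_{N+1}(\bs)}\big(\theta\alpha(x_N(\bs))+2\big)\,d\bs .
\]
Where $\alpha(x_N)\ge\theta^{-1}$, we have $S_{N+1}=S_N+1$ and $\theta\alpha(x_N)+2\le3\theta\alpha(x_N)$. Elsewhere we have $S_{N+1}=S_N$ and $\theta\alpha(x_N)+2\le3\le3\alpha(x_N)$. Hence $I_{N+1}\le3I_N$, and so $I_N\le3^NI_0=3^N\alpha(x)$.

On $Z_N(\delta)$ the integrand of $I_N$ is at least $\theta^{-\delta N}$. Thus $Z_N(\delta)$ has measure at most $\alpha(x)(3\theta^\delta)^N$. It is a disjoint union of balls of radius $\qnu^{-dtN}$, and each of these has measure $\qnu^{-mndtN}$.
\end{proof}

We say that $y\in X$ \textit{$\delta$-escapes on average} if, for every $\eps>0$,
\[
\liminf_{L\to\infty}\frac1L\,\#\{0\le\ell<L:\ \lambda(g_\ell y)<\eps\}\ge\delta .
\]
In \cite{BKL} this notion is phrased in terms of leaving compact sets. The sets $\{\lambda\ge\eps\}$ are compact by Mahler's criterion \cite[Theorem 1.1]{KST}, so a point that escapes in that sense also escapes in ours.

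\begin{prop}\label{Prop_dim}
For all $x\in X$ and $\delta\in(0,1]$,
\[
\dim_P\{\bs\in M_{m,n}(\Knu):\ u_\bs x\ \delta\text{-escapes on average}\}\le mn-\frac{\delta mn}{m+n}.
\]
The same bound holds for $\dim_H$.
\end{prop}

\begin{proof}
Recall that $\dim_P$ is stable under countable unions, is at least $\dim_H$, and is at most the upper box dimension. The space $M_{m,n}(\Knu)$ is a countable union of translates $\bs_0+\MO$. Replacing $x$ by $u_{\bs_0}x$, it suffices to treat the set $Z$ of those $\bs\in\MO$ for which $u_\bs x$ $\delta$-escapes on average.

Fix $\delta'\in(0,\delta)$, and let $t$ and $\theta<1$ be as above. By Corollary \ref{Cor_Margulis}\eqref{it1}, there is $\eps>0$ such that $\lambda(y)<\qnu^{mt}\eps$ implies $\alpha(y)\ge\theta^{-1}$. If $jt\le\ell<(j+1)t$, then $g_{jt-\ell}$ multiplies norms by at most $\qnu^{mt}$. In that case $\lambda(g_\ell u_\bs x)<\eps$ implies $\alpha(x_j(\bs))\ge\theta^{-1}$. Therefore
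\[
t\,S_N(\bs)\ge\#\{0\le\ell<tN:\ \lambda(g_\ell u_\bs x)<\eps\},
\]
and consequently
\[
Z\subset\bigcup_{N_0\ge1}\ \bigcap_{N\ge N_0}Z_N(\delta').
\]
By Proposition \ref{Prop_cover}, the set $Z_N(\delta')$ is covered by at most $\alpha(x)r_N^{-\gamma}$ balls of radius $r_N=\qnu^{-dtN}$, where
\[
\gamma=mn-\frac{\delta'mn}{d}+\frac{\log_{\qnu}(3+3dt)}{dt}.
\]
The radii $r_N$ form a geometric sequence, so each intersection above has upper box dimension at most $\gamma$. Hence $\dim_PZ\le\gamma$. Now let $t\to\infty$ and $\delta'\to\delta$.
\end{proof}

\begin{rem}\label{Rem_X}
The thickening argument of \cite{KKLM,BKL} then shows that the points of $X$ which $\delta$-escape on average form a set of Hausdorff dimension at most $\dim X-\frac{\delta mn}{m+n}$. Here $X$ carries the quotient of a right-invariant metric that agrees with the matrix norm near the identity.

Indeed, let $P$ be the group of block lower triangular matrices in $\SL_d(\Onu)$. Its box dimension is $\dim X-mn$. For $p\in P$ and $\ell\ge0$, the matrix $g_\ell pg_{-\ell}$ lies in $P$ and so is an isometry. Thus $pu_\bs x$ $\delta$-escapes on average if and only if $u_\bs x$ does. The map $(p,\bs)\mapsto pu_\bs x$ on $P\times\MO$ is Lipschitz, and its image contains a neighborhood of $x$. Countably many such neighborhoods cover $X$. With $Z$ as in the last proof, the claim follows from $\dim_H(P\times Z)\le\dim X-mn+\dim_HZ$.
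\end{rem}

\begin{proof}[Proof of Theorem \ref{Thm_sing}]
If $\bs\in\Sing(m,n)$, then $u_\bs R_\nu^d$ $1$-escapes on average by Lemma \ref{Lem_Dani}. Apply Proposition \ref{Prop_dim} with $x=R_\nu^d$ and $\delta=1$.
\end{proof}

\begin{thebibliography}{KKLM}

\bibitem[AG]{AG} G. Aggarwal and A. Ghosh, \textit{On the packing dimension of weighted singular matrices on fractals}, arXiv:2412.11658.

\bibitem[Ath]{Ath} J. S. Athreya, \textit{Quantitative recurrence and large deviations for Teichm\"uller geodesic flow}, Geom. Dedicata \textbf{119} (2006), 121--140.

\bibitem[Ban]{Bang} G. Bang, \textit{The submodularity of the covolume function in global function fields}, arXiv:2403.19453.

\bibitem[BKL]{BKL} G. Bang, T. Kim and S. Lim, \textit{Singular systems of linear forms over global function fields}, arXiv:2404.07752.

\bibitem[BPP]{BPP} A. Broise-Alamichel, J. Parkkonen and F. Paulin, \textit{Equidistribution and counting under equilibrium states in negative curvature and trees}, Progress in Mathematics \textbf{329}, Birkh\"auser, 2019.

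\bibitem[Che]{C} Y. Cheung, \textit{Hausdorff dimension of the set of singular pairs}, Ann. of Math. \textbf{173} (2011), 127--167.

\bibitem[CC]{CC} Y. Cheung and N. Chevallier, \textit{Hausdorff dimension of singular vectors}, Duke Math. J. \textbf{165} (2016), 2273--2329.

\bibitem[Dan]{D} S. G. Dani, \textit{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem[DFSU]{DFSU} T. Das, L. Fishman, D. Simmons and M. Urba\'nski, \textit{A variational principle in the parametric geometry of numbers}, Adv. Math. \textbf{437} (2024), 109435.

\bibitem[ELMV]{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \textit{Distribution of periodic torus orbits and Duke's theorem for cubic fields}, Ann. of Math. \textbf{173} (2011), 815--885.

\bibitem[EMM]{EMM} A. Eskin, G. Margulis and S. Mozes, \textit{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. \textbf{147} (1998), 93--141.

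\bibitem[GS]{GS} L. Guan and R. Shi, \textit{Hausdorff dimension of divergent trajectories on homogeneous spaces}, Compos. Math. \textbf{156} (2020), 340--359.

\bibitem[KKLM]{KKLM} S. Kadyrov, D. Kleinbock, E. Lindenstrauss and G. A. Margulis, \textit{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. \textbf{133} (2017), 253--277.

\bibitem[Kha]{Kha} I. Khayutin, \textit{Non-vanishing of class group $L$-functions for number fields with a small regulator}, arXiv:1901.06710.

\bibitem[Khi]{Khi} A. Khintchine, \textit{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo \textbf{50} (1926), 170--195.

\bibitem[KST]{KST} D. Kleinbock, R. Shi and G. Tomanov, \textit{$S$-adic version of Minkowski's geometry of numbers and Mahler's compactness criterion}, J. Number Theory \textbf{174} (2017), 150--163.

\bibitem[Mir]{Mir} S. Mirzadeh, \textit{Exact dimensions for $k$-singularity and arbitrary windows of successive minima}, arXiv:2611.30847.

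\bibitem[SS]{SS} P. Sarnak and A. Str\"ombergsson, \textit{Minima of Epstein's zeta function and heights of flat tori}, Invent. Math. \textbf{165} (2006), 115--151.

\bibitem[SK]{SK} N. Soffer Aranov and T. Kim, \textit{Hausdorff dimension of singular vectors in function fields}, Adv. Math. \textbf{461} (2025), 110084.

\end{thebibliography}

\end{document}
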